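# A Direct Proof of the Symbolic Solution of Emerson-Lei Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emerson-Lei objectives describe liveness requirements by Boolean formulas over the colors that recur in a play. Hausmann, Lehaut and Piterman showed that the winning region for such an objective is the solution of a system of fixpoint equations read off its Zielonka tree. Their proof carries strategies through two auxiliary parity games and relies on positional determinacy. We prove the theorem by a short induction that stays in the original arena. The outer variables affect a subsystem only through one set of nodes, and the subsystem solves a stopped game that has this set as its target. The argument assumes only the Knaster-Tarski theorem and also applies to infinite arenas.

We then recover the consequences of the theorem: running time $\mathcal O(k!\cdot m\cdot n^k)$ and memory $k!$ for games with $n$ nodes, $m$ edges and $k$ colors, and the bounds for reactive synthesis.

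## 1 Introduction

Reactive synthesis is usually carried out by solving a game of infinite duration between a system and its environment [12]. Emerson-Lei objectives [3] suit this purpose because they allow any Boolean combination of requirements of the form "this color occurs infinitely often". Deciding the resulting games is PSpace-complete [8]. Their structure, including the memory needed to win, is governed by the Zielonka tree of the objective [14, 2].

Hausmann, Lehaut and Piterman [5] attach one fixpoint equation to each vertex of this tree. Their main theorem says that these equations define the winning region, so that fixpoint iteration solves the game symbolically. The algorithm has since been used in further synthesis procedures [6]. Asymptotically faster algorithms, based on rankings and on the McNaughton-Zielonka recursion, were recently obtained with universal trees [4]. Our subject is the proof of the fixpoint characterization.

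The only proof of it that we know is the one in [5], which has three stages. Plays are first related to fair walks through the Zielonka tree. Strategies are then translated, in both directions, between the given game and a parity game on the product of the arena and the tree. Two more translations connect that parity game with the fixpoint game of Baldan et al. [1]. Both pairs of translations use positional determinacy of parity games.

Here we dispense with all three stages by saying what each subsystem computes. For a vertex $s$ of the tree, stop the play when it meets a color outside the label of $s$, and let the existential player win if this happens in a given set $Y$. We show that *the equations from $s$ downwards solve this stopped game*, where $Y$ sums up the values of the outer variables. The induction step needs one construction: play the stopped game of a child, then make one more move. For a least fixpoint this is done once. For a greatest fixpoint it is repeated, taking the children in turn. The converse inclusion follows by exchanging the players, so determinacy is a by-product.

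The ingredients have precedents. Taking the children in turn is the strategy of McNaughton [10] and Zielonka [14]. Piterman and Pnueli [11] pass target sets down their fixpoint recursion for Rabin and Streett games. The closest proof pattern is that of Hofmann and Rueß [7] for the model checking game of the $\mu$-calculus. They treat least fixpoints by showing that the winning region is a prefixed point, greatest fixpoints by restarting, and the converse by duality. What we add is a self-dual, one-parameter form of the equations of [5], whose reading as stopped games lets this pattern work on the Emerson-Lei game itself.

Section 2 fixes notation. Section 3 contains the whole proof of the characterization, followed by the algorithm, and Section 4 derives the synthesis bounds. The estimates of tree size, time and memory, which the characterization does not use, are proved in the appendix.

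## 2 Emerson-Lei Games and Their Zielonka Trees

*Emerson-Lei games.* An *arena* is a directed graph $(V,E)$ in which every node has a successor, with a partition $V=V_\exists\uplus V_\forall$ of the nodes between the players $\exists$ and $\forall$. A *play* is an infinite path, in which the owner of the current node chooses the next one. A *strategy* makes these choices for one player, depending on the play so far.

An *Emerson-Lei game* $G$ adds a finite set $C$ of colors, a coloring $\gamma:V\to 2^C$, and a Boolean formula $\varphi$ over atoms $\mathsf{Inf}\,c$ with $c\in C$. For $D\subseteq C$, we write $D\models\varphi$ if $\varphi$ holds when exactly the atoms with $c\in D$ are true. Player $\exists$ wins a play if the set of colors occurring infinitely often in it satisfies $\varphi$; otherwise $\forall$ wins. Her *winning region* $W_\exists$ consists of the nodes from which she has a strategy that wins all plays. She can force the next node into $X\subseteq V$ from the nodes in

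$$\mathsf{CPre}(X)=\{v\in V_\exists\mid E(v)\cap X\ne\emptyset\}\cup\{v\in V_\forall\mid E(v)\subseteq X\},$$

where $E(v)$ is the set of successors of $v$.

*Zielonka trees.* The following tree records how the truth value of $\varphi$ changes as colors are removed.

**Definition 1 ([14, 2]).** The *Zielonka tree* of $\varphi$ has a set $T$ of vertices $s$ with labels $l(s)\subseteq C$. The root $r$ has label $C$. A vertex $s$ has one child for each maximal subset of $l(s)$ on which $\varphi$ has a different truth value than on $l(s)$, and this subset is the label of the child. We call $s$ *winning* if $l(s)\models\varphi$ and *losing* otherwise. We write $R(s)$ for the set of children of $s$, and $u\le s$ if $u$ lies on the path from $r$ to $s$.

Every subset of $l(s)$ that violates $\varphi$ lies in a maximal such subset. Hence, for winning $s$,

$$D\subseteq l(s)\ \text{ and }\ D\not\subseteq l(t)\text{ for all }t\in R(s)\quad\Longrightarrow\quad D\models\varphi. \tag{1}$$

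We put $V_s=\{v\in V\mid\gamma(v)\subseteq l(s)\}$. Then $V_r=V$, and $V_t\subseteq V_s$ for $t\in R(s)$.

**Example 2.** Let $C=\{c_1,\dots,c_k\}$ and consider the generalized Büchi objective $\bigwedge_i\mathsf{Inf}\,c_i$. The root is winning, and its children are losing leaves $s_i$ with labels $C\setminus\{c_i\}$. If $B_i$ is the set of nodes carrying $c_i$, then $V_{s_i}=V\setminus B_i$.

**Lemma 3 (cf. [2, 5]).** *A Zielonka tree over $k$ colors has height at most $k$, at most $k!$ leaves and at most $e\cdot k!$ vertices.*

## 3 Solving Emerson-Lei Games by Induction

We state the theorem, rewrite its equations as a recursion with one parameter, and then show which games this recursion solves. Until we reach the algorithm, $V$ may be infinite.

*Fixpoint equation systems.* By the Knaster-Tarski theorem [13], a monotone map $f:2^V\to2^V$ has a least fixpoint $\mu X.f(X)$ and a greatest fixpoint $\nu X.f(X)$. The least fixpoint is contained in every $W$ with $f(W)\subseteq W$.

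A list of equations $X_i=_{\eta_i}f_i(X_1,\dots,X_N)$, with monotone $f_i$ and $\eta_i\in\{\mu,\nu\}$, has the usual nested semantics, the first equation being outermost. Values $\bar A=(A_1,\dots,A_{i-1})$ for the first variables are completed to a tuple $\mathsf{sol}(\bar A)$ of $N$ sets by

$$\mathsf{sol}(\bar A)=\mathsf{sol}(\bar A,A_i),\qquad\text{where } A_i=\eta_iX.\,f_i(\mathsf{sol}(\bar A,X)), \tag{2}$$

and a full tuple is its own completion. Completing the empty tuple gives the *solution* $([\![X_1]\!],\dots,[\![X_N]\!])$. This is what fixpoint iteration computes. In [5] the same solution is introduced through its equivalent description by fixpoint games [1], which we do not need.

**Definition 4 (Emerson-Lei equation system [5]).** For $u\le s$, let $\mathsf{anc}^u_s$ be the set of nodes $v$ for which $u$ is the last vertex on the path from $r$ to $s$ with $v\in V_u$. List $T$ in any order that puts parents before their children. The system has, for each $s\in T$, the equation

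$$X_s=_{\eta_s}\begin{cases}\bigcap_{t\in R(s)}X_t & s\text{ is winning and not a leaf},\\[2pt] \bigcup_{t\in R(s)}X_t & s\text{ is losing and not a leaf},\\[2pt] \bigcup_{u\le s}\big(\mathsf{anc}^u_s\cap\mathsf{CPre}(X_u)\big) & s\text{ is a leaf},\end{cases}$$

where $\eta_s=\nu$ for winning $s$ and $\eta_s=\mu$ for losing $s$.

**Theorem 5 (Hausmann, Lehaut and Piterman [5]).** *In every Emerson-Lei game, $[\![X_r]\!]=W_\exists$.*

*A recursion with one parameter.* For $Y,X\subseteq V$, let

$$Y[s,X]=(Y\setminus V_s)\cup(V_s\cap\mathsf{CPre}(X))$$

be the result of overwriting $Y$ with $\mathsf{CPre}(X)$ inside $V_s$. To treat all vertices alike, give each leaf a dummy child $\bot$ with $V_\bot=\emptyset$. That is, put $R^+(s)=\{\bot\}$ for leaves and $R^+(s)=R(s)$ otherwise. Define monotone maps $F_s:2^V\to 2^V$ by $F_\bot(Y)=Y$ and

$$F_s(Y)=\begin{cases}\nu X.\ \bigcap_{t\in R^+(s)}F_t(Y[s,X]) & s\text{ is winning},\\[2pt] \mu X.\ \bigcup_{t\in R^+(s)}F_t(Y[s,X]) & s\text{ is losing}.\end{cases} \tag{3}$$

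**Example 6.** In Example 2 we get $F_r(\emptyset)=\nu X.\bigcap_iF_{s_i}(\mathsf{CPre}(X))$ and $F_{s_i}(Y)=\mu X.\,(Y\cap B_i)\cup(\mathsf{CPre}(X)\setminus B_i)$. From the latter set, $\exists$ can force the play to reach $B_i$, with the first visit taking place in $Y$.

**Lemma 7.** $[\![X_r]\!]=F_r(\emptyset)$.

*Proof.* Let $\bar A$ give arbitrary values $A_u$ to the variables before $X_s$. Define $Y^s$ along the path from $r$ to $s$ by $Y^r=\emptyset$ and $Y^{u'}=Y^u[u,A_u]$, where $u'$ follows $u$ on the path. We show, going backwards through the list, that (2) gives $X_s$ the value $F_s(Y^s)$. It suffices to check that (2) and (3) take a fixpoint of the same function of $X$.

If $s$ is not a leaf, its children come later in the list. By induction, $\mathsf{sol}(\bar A,X)$ gives each child $t$ the value $F_t(Y^s[s,X])$, so the functions agree.

If $s$ is a leaf, the function in (3) is $Y^s[s,X]$. Put $A_s=X$. The membership of a node $v$ in this set was last overwritten at the vertex $u$ with $v\in\mathsf{anc}^u_s$, so $v$ is a member exactly if $v\in\mathsf{CPre}(A_u)$. This is the right-hand side of the equation for $X_s$.

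The lemma is the case $s=r$. ∎

*Stopped games.* The description of $F_{s_i}$ in Example 6 extends to every vertex of every Zielonka tree.

**Definition 8.** For $s\in T\cup\{\bot\}$ and $Y\subseteq V$, the game $G(s,Y)$ is played like $G$ but stops at the first node outside $V_s$, which may be the initial node. Player $\exists$ wins a stopped play if its last node is in $Y$; otherwise $\forall$ wins it. Infinite plays are decided by $\varphi$.

Note that $G(r,Y)=G$, and that a finite prefix inside $V_s$ does not affect the winner of a play of $G(s,Y)$.

**Lemma 9.** *Player $\exists$ wins $G(s,Y)$ from every node of $F_s(Y)$.*

*Proof.* We use induction up the tree, for all $Y$ at once. The game $G(\bot,Y)$ stops immediately, so the claim holds for $\bot$. Now fix $s\in T$ and $Y$.

Let $t\in R^+(s)$ and $X\subseteq V$. From a node of $F_t(Y[s,X])$, player $\exists$ can play the following *$(t,X)$-round* in $G(s,Y)$. She follows a winning strategy for $G(t,Y[s,X])$, which exists by induction. Since $V_t\subseteq V_s$, there are three possible outcomes.

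- The play stays in $V_t$ forever. Then it satisfies $\varphi$, and she wins $G(s,Y)$.
- The first node outside $V_t$ is also outside $V_s$. It lies in $Y[s,X]$, hence in $Y$, and she wins $G(s,Y)$.
- The first node outside $V_t$ is in $V_s$. It lies in $Y[s,X]$, hence in $\mathsf{CPre}(X)$. She forces the next node into $X$, which *completes* the round.

*Suppose that $s$ is losing.* Let $W$ be her winning region in $G(s,Y)$. A $(t,W)$-round either wins or leads to $W$, from where she goes on to win. Thus $\bigcup_tF_t(Y[s,W])\subseteq W$, and so the least fixpoint $F_s(Y)$ is contained in $W$.

*Suppose that $s$ is winning.* Let $Z=F_s(Y)$, so that $Z\subseteq F_t(Y[s,Z])$ for every $t\in R^+(s)$. Starting in $Z$, she can therefore play one $(t,Z)$-round after another, with $t$ running cyclically through $R^+(s)$. If some round is not completed, she wins. Otherwise the play is infinite, stays in $V_s$, and visits $V\setminus V_t$ infinitely often for each $t\in R(s)$. As $C$ is finite, the set $D$ of colors occurring infinitely often then satisfies $D\subseteq l(s)$ and $D\not\subseteq l(t)$ for all $t\in R(s)$. She wins by (1). ∎

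*Proof of Theorem 5.* Let $G'$ arise from $G$ by exchanging $V_\exists$ with $V_\forall$ and negating $\varphi$. It has the same tree and the same sets $V_s$, with winning and losing vertices exchanged. We use primes for the operators of $G'$ and bars for complements in $V$.

We have $\overline{\mathsf{CPre}(X)}=\mathsf{CPre}'(\overline X)$, and hence $\overline{Y[s,X]}=\overline Y[s,\overline X]'$. Complementation also exchanges $\cap$ with $\cup$ and $\nu$ with $\mu$, so (3) inductively gives $\overline{F_s(Y)}=F'_s(\overline Y)$. The game $G'(s,\overline Y)$ is $G(s,Y)$ with the players exchanged. Lemma 9 for $G'$ thus says that $\forall$ wins $G(s,Y)$ from every node outside $F_s(Y)$. The players cannot both win from the same node, so

$$F_s(Y)\text{ is the winning region of }\exists\text{ in }G(s,Y). \tag{4}$$

Taking $s=r$ and applying Lemma 7 yields $[\![X_r]\!]=F_r(\emptyset)=W_\exists$. ∎

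*The symbolic algorithm.* From now on the arena is finite, with $n$ nodes and $m\ge n$ edges. Iterating a monotone map on $2^V$ from $V$ or from $\emptyset$ reaches its greatest or least fixpoint, respectively, within $n$ steps. Hence the following procedure returns $F_s(Y)$. It is the fixpoint iteration of [5], with the list of outer values replaced by the set $Y$.

```
Solve(s, Y):
    if s = ⊥ then return Y
    X ← V if s is winning, ∅ otherwise
    repeat at most n times, stopping when X does not change:
        U ← (Y \ V_s) ∪ (V_s ∩ CPre(X))
        if s is winning then X ← ⋂ { Solve(t, U) | t ∈ R⁺(s) }
                        else X ← ⋃ { Solve(t, U) | t ∈ R⁺(s) }
    return X
```

**Lemma 10.** *Given the Zielonka tree, of height $h$, and the sets $V_s$, the call $\mathrm{Solve}(r,\emptyset)$ can be implemented in time $\mathcal O(|T|\cdot m\cdot n^h)$.*

To measure strategies, put $\mathsf{mem}(\bot)=1$. Let $\mathsf{mem}(s)$ be the sum of the numbers $\mathsf{mem}(t)$ over $t\in R^+(s)$ if $s$ is winning, and their maximum if $s$ is losing. This is the recurrence of Dziembowski, Jurdziński and Walukiewicz [2]. Clearly $\mathsf{mem}(r)$ is at most the number of leaves.

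**Lemma 11.** *The fixpoint iterates yield a strategy with $\mathsf{mem}(r)$ memory states that wins from every node of $W_\exists$.*

For $k$ colors, the set $V_s$ and the labels of the children of $s$ can be tabulated for all labels $l(s)$ by brute force. Given the truth table of $\varphi$, this takes time $2^{\mathcal O(k)}\cdot n$, which is $\mathcal O(k!\cdot n)$. Theorem 5 and Lemmas 3, 10 and 11 therefore give the bounds stated in [5].

**Corollary 12.** *Fixpoint iteration solves Emerson-Lei games with $n$ nodes, $m$ edges and $k$ colors in time $\mathcal O(k!\cdot m\cdot n^k)$, and yields winning strategies with at most $k!$ memory states.*

**Remark 13.** As in [5], the cost of evaluating $\varphi$ is not counted. Lemma 10 updates $\mathsf{CPre}$ incrementally in the innermost loops. If it is always recomputed from scratch, the procedure uses $\mathcal O(|T|\cdot n^{h+1})$ set operations. This exponent agrees with the count in [5], whose induction assigns depth $1$ to a leaf.

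## 4 Synthesis for Safety and Emerson-Lei Specifications

The application in [5] concerns LTL formulas $\varphi_{\mathrm{safety}}\wedge\varphi_{\mathrm{EL}}$ whose propositions are split into inputs $I$ and outputs $O$. The first conjunct is in negation normal form and has only the temporal operators $\mathsf X$, $\mathsf R$ and $\mathsf G$. The second is a Boolean combination of formulas $\mathsf{GF}\psi$ with propositional $\psi$. The formula is *realizable* if the system, answering each input letter with an output letter, can guarantee that it holds. Let $a=|\varphi_{\mathrm{safety}}|$ and $b=|\varphi_{\mathrm{EL}}|$.

We use the standard determinization of safety formulas [9]. In time $2^{\mathcal O(2^a)}$ it produces a complete deterministic automaton $(Q,q_0,\delta)$ with $|Q|\le2^{2^a}$. The automaton has a sink that is reached exactly on the words violating $\varphi_{\mathrm{safety}}$.

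**Theorem 14 (cf. [5]).** *Realizability of $\varphi_{\mathrm{safety}}\wedge\varphi_{\mathrm{EL}}$ is decidable in time $2^{\mathcal O(b\log b+b\cdot 2^a)}$. A realizable formula is realized by a system with at most $2^{2^a}\cdot b!$ states.*

*Proof.* Consider the following game. From $q\in Q$, player $\forall$ moves to some $(q,x)$ with $x\subseteq I$. Player $\exists$ continues to some $(q,x,y)$ with $y\subseteq O$, whose only successor is $\delta(q,x\cup y)$. Only the triples are colored. A triple has color $\psi$ if $\mathsf{GF}\psi$ occurs in $\varphi_{\mathrm{EL}}$ and $x\cup y\models\psi$, and it has color $\mathit{bad}$ if $q$ is the sink. The objective is $\varphi_{\mathrm{EL}}\wedge\neg\mathsf{Inf}\,\mathit{bad}$, reading $\mathsf{GF}$ as $\mathsf{Inf}$.

Winning strategies from $q_0$ are exactly the ways of realizing the formula. There are at most $b$ colors, so pairing $Q$ with the memory from Corollary 12 gives a system of the stated size.

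The arena has $\mathcal O(|Q|\cdot2^{a+b})$ edges. By (4), for $t\in T$ the set $F_t(U)$ depends only on $U\setminus V_t$. The nodes outside $V_t$ are colored, so their successors lie in $Q$. At a non-leaf vertex, the next iterate therefore depends only on $X\cap Q$, and the loop ends within $|Q|+2$ passes. In the proof of Lemma 10 we may then replace $n^h$ by $(|Q|+2)^b$. This gives time $\mathcal O(b!\cdot2^{a+b}\cdot(|Q|+2)^{b+1})$, which is within the stated bound. ∎

## 5 Conclusions and Future Work

Each subsystem of the Emerson-Lei equations solves a stopped version of the given game. With this induction hypothesis, the characterization of the winning region follows from one strategy construction and complementation, without any reduction to parity games. It would be interesting to see whether stopped games also simplify correctness proofs for stochastic games and for games with fairness assumptions.

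## Appendix: Tree Size, Time and Memory

**Proof of Lemma 3.** Labels shrink strictly along edges, which bounds the height. Give each vertex $s$ a repetition-free word listing $C\setminus l(s)$, obtained by extending the word of its parent. Siblings have incomparable labels, so neither of their words is a prefix of the other. The same then holds for any two vertices that are not on a common branch.

All the words are therefore distinct, and $|T|\le\sum_{j=0}^k k!/j!\le e\cdot k!$. Moreover, the words of distinct leaves extend to distinct permutations of $C$, so there are at most $k!$ leaves. ∎

**Proof of Lemma 10.** A vertex at depth $d$ is called at most $n^d$ times. We charge the cost of combining the result of a call with those of its siblings to that call. Then one pass through a loop costs $\mathcal O(m)$, apart from recursive calls. A non-leaf vertex has $d<h$, so it makes at most $n^h$ passes in total.

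A leaf is called at most $n^h$ times, and it remains to run each such call in time $\mathcal O(m)$. We do this as in the usual attractor computation. The loop iterates $X\mapsto Y[s,X]$ along an increasing or decreasing chain, so each node changes its membership at most once. Store for every node the number of its successors in $X$. After each pass, update the counters of the predecessors of the nodes that changed, and examine only these predecessors in the next pass. Each edge is then handled a constant number of times. ∎

**Proof of Lemma 11.** A strategy with memory determines its move and its next state from the current node and the current state. We show by induction that some strategy with $\mathsf{mem}(s)$ states wins $G(s,Y)$ from every node of $F_s(Y)$, *whatever its initial state*. This is trivial for $\bot$.

Fix $s\in T$ and $Y$, and let $\sigma_{t,X}$ be such a strategy for $G(t,Y[s,X])$. Its moves outside $V_t$ are irrelevant to that game. We may thus assume that it moves into $X$ from all nodes of $\exists$ in $\mathsf{CPre}(X)\setminus V_t$, so that it plays a whole $(t,X)$-round.

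Suppose that $s$ is winning, and let $Z=F_s(Y)$. Take the disjoint union of the state sets of the strategies $\sigma_{t,Z}$. In a state belonging to $t$, act as $\sigma_{t,Z}$ does. When moving on from a node outside $V_t$, however, switch to a state of the cyclically next member of $R^+(s)$. From any initial state, this is a cyclic strategy as in the proof of Lemma 9, so it wins from $Z$.

Suppose that $s$ is losing. Let $Z_0=\emptyset$ and $Z_{i+1}=\bigcup_tF_t(Y[s,Z_i])$ be the iterates, whose union is $F_s(Y)$. Order $R^+(s)$, and let the *rank* of $v\in F_s(Y)$ be the lexicographically least pair $(i,t)$ with $v\in F_t(Y[s,Z_i])$. By duplicating states, let all $\sigma_{t,Z_i}$ use the same $\mathsf{mem}(s)$ states. At a node of rank $(i,t)$, move and update the state as $\sigma_{t,Z_i}$ does. Consider a step from a node $v\in V_s$ of rank $(i,t)$.

- If $v\in V_t$, then $\exists$ still wins $G(t,Y[s,Z_i])$ from the next node. By (4), that node has rank at most $(i,t)$.
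- If $v\notin V_t$, then (4) gives $v\in Y[s,Z_i]$, so $v\in\mathsf{CPre}(Z_i)$. The next node lies in $Z_i$ and has smaller rank.

Hence a play that starts in $F_s(Y)$ stays there, and ranks never increase. If the play stops, it does so in $F_s(Y)\setminus V_s$, which is contained in $Y$ by (4). Otherwise the rank is eventually a constant $(i,t)$. From then on the play stays in $V_t$ and follows $\sigma_{t,Z_i}$ from some state, so it satisfies $\varphi$. ∎
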